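# Chaos and nonintegrability in Kerr-nonlinear parametric oscillators at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that two coupled lossless Kerr-nonlinear parametric oscillators (KPOs) are chaotic. We prove this for every nonzero coupling strength. If one KPO is above threshold, the classical model has a Smale horseshoe on every sufficiently high energy surface and has no second real-analytic constant of motion. For weakly coupled networks of any size, we also obtain horseshoes at few-photon energies. We then determine all conserved quantities that are polynomial in the mode operators, for any finite network with positive Kerr coefficients. In a connected network with at least one pump, they are just the polynomials in the Hamiltonian. Without pumps, the total photon number is the only additional generator. This classification holds in both the quantum and classical models and needs no locality, symmetry, or weak-coupling assumption. It includes the Bose–Hubbard model on any finite graph.

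## I. Introduction

A Kerr-nonlinear parametric oscillator (KPO) stores a qubit in two oscillating states of opposite phase. Coupled KPOs have been proposed for quantum annealing and gate-based quantum computing [1,2], and the qubit has been realized in superconducting circuits [3].

Coupling also makes the dynamics complex. Goto and Kanao [4] simulated two lossless KPOs at two nonzero coupling strengths. They found irregular surfaces of section and sensitivity to initial conditions, together with several quantum signatures of chaos, and they suggested larger networks as a next step. Chaos has since been studied in single driven KPOs [5,6] and in optical devices [7]. To our knowledge, neither chaos nor nonintegrability has been proved for the model of Ref. [4].

Analytical results exist for related models. Without pumps, the classical network is the discrete self-trapping equation. Homoclinic chaos has been obtained for it by Melnikov's method, with additional oscillators coupled weakly to a dimer [8,9]. On the quantum side, Sanatani and Shiraishi [10], building on Ref. [11], recently classified the local conserved quantities of translationally invariant bosonic rings with general on-site terms. For uniform KPO and Bose–Hubbard rings of $N$ sites, their theorem excludes conserved quantities of range $k$ with $3\le k\le N/2$. It does not apply to fewer than six sites, to unequal parameters, or to conserved quantities of longer range.

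Here we prove chaos in two KPOs without assuming weak coupling, and we classify the polynomial conserved quantities of KPO networks without any of the above restrictions. Two earlier ideas are essential. The first is to continue invariant manifolds toward the complex-time singularities of a separatrix, as in the theory of exponentially small splitting [12–14]. The second is to obstruct integrability with an infinite sequence of resonances generated by two Fourier harmonics. Kozlov and Treshchev introduced it for particles in trigonometric potentials [15] and also treated the quantum case [16]. The KPO Hamiltonian is not of kinetic-plus-potential form, so we derive what we need directly.

Section II defines the models. Section III presents the results on chaos, Sec. IV the classification, and Sec. V our conclusions. The proofs are given in the appendices.

## II. Models for coupled KPOs

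### A. Quantum model

With $\hbar=1$, a network of $N$ KPOs is described by

$$
\hat H=\sum_{i}\Big[\frac{K_i}{2}\hat a_i^{\dagger2}\hat a_i^2-\frac{p_i}{2}\big(\hat a_i^2+\hat a_i^{\dagger2}\big)+\Delta_i\hat a_i^\dagger\hat a_i\Big]-\sum_{i\ne j}\xi_{ij}\hat a_i^\dagger\hat a_j . \tag{1}
$$

The Kerr coefficients $K_i$ are positive, the pump amplitudes $p_i$ and detunings $\Delta_i$ are real, and $\xi_{ji}=\xi_{ij}^*$. The coupling graph has an edge between $i$ and $j$ when $\xi_{ij}\neq0$.

### B. Classical model

Replacing $\hat a_i$ and $\hat a_i^\dagger$ in Eq. (1) by amplitudes $a_i$ and $b_i$ gives the classical Hamiltonian $H$, with

$$
\mathrm i\dot a_i=\frac{\partial H}{\partial b_i},\qquad \mathrm i\dot b_i=-\frac{\partial H}{\partial a_i}. \tag{2}
$$

Physical states have $b_i=a_i^*$, but the proofs also treat $a_i$ and $b_i$ as independent complex variables. We write $H_i$ for the part of $H$ that involves only KPO $i$. Our $H$ is twice the classical Hamiltonian of Ref. [4] and gives the same equations of motion.

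### C. Parameter setting

We say that KPO $i$ is *above threshold* if $p_i>|\Delta_i|$. In Sec. III the couplings are real and the Kerr coefficients are equal, so that a rescaling gives $K_i=1$. Section IV needs neither condition.

The coupled cases simulated in Ref. [4] are

$$
N=2,\quad K_i=1,\quad (p_1,p_2)=(3,\pi),\quad \Delta_i=0,\quad \xi_{12}=0.3\ \text{or}\ 1. \tag{3}
$$

## III. Chaos in the classical model

### A. Separatrix of a single KPO

Let KPO 1 be above threshold, and drop its index from $a_1,b_1,p_1,\Delta_1$. Then

$$
H_1=\tfrac12a^2b^2+\Delta ab-\tfrac p2(a^2+b^2).
$$

Define $\lambda=\sqrt{p^2-\Delta^2}$, and define $\theta\in(0,\pi/2)$ by $\cos2\theta=\Delta/p$. The origin is a saddle with exponents $\pm\lambda$. Substitution into Eq. (2) shows that

$$
a_0(t)=\frac{\lambda/\sqrt p}{\cosh(\lambda t+\mathrm i\theta)},\qquad b_0(t)=\frac{\lambda/\sqrt p}{\cosh(\lambda t-\mathrm i\theta)} \tag{4}
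$$

is a homoclinic solution, with $H_1=0$.

In the strip $|\mathrm{Im}\,t|<\pi/(2\lambda)$, the only singularities are a pole of $a_0$ at $\mathrm i\sigma_0$ and a pole of $b_0$ at $-\mathrm i\sigma_0$, where $\sigma_0=(\pi/2-\theta)/\lambda$. Near the upper pole,

$$
a_0(t)=\frac{-\mathrm i}{\sqrt p\,(t-\mathrm i\sigma_0)}+O(1),\qquad b_0(t)=\sqrt p+O(|t-\mathrm i\sigma_0|). \tag{5}
$$

We will show that coupling turns this loop into a transverse homoclinic orbit of a hyperbolic periodic orbit. By the Smale–Birkhoff theorem [17], an iterate of the Poincaré map then has a *horseshoe*: a hyperbolic invariant set on which it is conjugate to the full shift on two symbols. This implies positive topological entropy and orbits with positive Lyapunov exponents.

### B. Two KPOs with arbitrary coupling

**Theorem 1.** *Let $N=2$ and let KPO 1 be above threshold. For any real $p_2$ and $\Delta_2$ and any $\xi=\xi_{12}\ne0$, there is an $E_0$ such that every energy surface $H=E>E_0$ contains a hyperbolic periodic orbit with a transverse homoclinic orbit, and hence a horseshoe.*

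The mechanism is as follows. When KPO 2 holds almost all the energy, its phase $\varphi$ rotates at a frequency close to $\omega=\sqrt{2E}$. It drives KPO 1 with the large amplitude $\xi\sqrt\omega$, but the resulting displacement is only about $\xi/\sqrt\omega$. Thus any fixed coupling acts as a small perturbation.

Because the drive is fast, the first-order Melnikov function is exponentially small in $\omega$ and does not by itself prove anything. We therefore describe the unstable and stable manifolds as graphs over the complex time $u$ along the separatrix. Let $D(u,\varphi)$ be the difference of their energies. At distance $1/\omega$ from the pole this difference is large, and we prove

$$
D\big(\mathrm i\sigma_0-\mathrm i/\omega,\varphi\big)=-\frac{2\pi\mathrm i\,\xi}{\mathrm e\sqrt p}\,\omega^{3/2}\,\mathrm e^{\mathrm i\varphi}+O(\omega). \tag{6}
$$

The winding of this expression forces $D$ to have exactly two zeros per period, counted with multiplicity. Time-reversal symmetry supplies two distinct real zeros. Both must be simple, which is transversality. See Appendix A for the proof.

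**Corollary.** *Under the assumptions of Theorem 1, every real-analytic constant of motion $F$ on the phase space $\mathbb R^4$ is functionally dependent on $H$.*

Indeed, a real-analytic invariant of a planar map is constant on a connected neighborhood of a horseshoe [18]. Hence $\mathrm dF\wedge\mathrm dH$ vanishes on an open subset of $\mathbb R^4$, and by analyticity it vanishes everywhere. In particular, both cases in Eq. (3) are nonintegrable.

### C. Weakly coupled networks

At weak coupling we can treat any number of KPOs and reach low energies.

**Theorem 2.** *Let $N\ge2$ KPOs be above threshold, with $\xi_{ij}=\xi\eta_{ij}$ for a fixed real symmetric matrix with $\eta_{12}\neq0$. Fix $E\neq0$ with $E>-(p_2-|\Delta_2|)^2/2$. For all sufficiently small $\xi\ne0$, the surface $H=E$ contains a hyperbolic periodic orbit with a transverse homoclinic orbit.*

Here KPO 1 follows the separatrix, KPO 2 oscillates with energy $E$, and the others stay near the origin. The proof applies Melnikov's method on the energy surface, as in Ref. [19]. All terms in the slope of the Melnikov function turn out to have the same sign, so no energy in the stated range is exceptional (Appendix B). For the pumps and detunings in Eq. (3), the range is $E>-\pi^2/2$, $E\neq0$, which includes the few-photon regime.

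## IV. Conserved quantities in the quantum and classical models

### A. Classification

For a connected component $C$ of the coupling graph, let $\hat H_C$ be its Hamiltonian and let $\hat n_C=\sum_{i\in C}\hat a_i^\dagger\hat a_i$. We call $C$ *unpumped* if $p_i=0$ for all $i\in C$, and *pumped* otherwise.

**Theorem 3.** *A polynomial in the operators $\hat a_i,\hat a_i^\dagger$ commutes with $\hat H$ if and only if it is a polynomial in the $\hat H_C$ of all components and the $\hat n_C$ of the unpumped components. The same statement holds for polynomial constants of motion in the classical model.*

The degree and the spatial range of the polynomial are unrestricted. Three consequences follow.

1. A network has $N$ independent polynomial conserved quantities exactly when each component is a single oscillator or an unpumped pair.
2. In a connected network, one nonzero pump leaves only the polynomials in $\hat H$. This covers the quantum model of Ref. [4] at every nonzero coupling.
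3. The Bose–Hubbard model on a finite connected graph has only the polynomials in $\hat H$ and the total particle number. This holds for arbitrary on-site potentials, complex hoppings, and positive site-dependent interactions.

### B. Resonance conditions

The reason for this rigidity is as follows. The highest-degree part of a conserved polynomial is a function $f$ of the photon numbers $I_i=a_ib_i$. Suppose that KPO 1 is pumped and coupled to KPO 2. One hopping process and $k$ pump processes produce the resonance

$$
(2k+1)K_1I_1=K_2I_2 .
$$

We sum these processes to all orders in $k$ and show that none of the resonant coefficients vanishes. Each resonance then forces the gradient of $f$ in the $(I_1,I_2)$ plane to be parallel to that of the Kerr energy.

A nonzero polynomial cannot vanish on infinitely many hyperplanes, so the two gradients are parallel everywhere. The constraint then spreads along the edges of the graph. Operator ordering affects only lower degrees, and so one argument covers both models. See Appendix C for the proof.

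## V. Conclusions

We have proved that two KPOs, one of them above threshold, are chaotic and analytically nonintegrable at every nonzero coupling. We have also proved chaos in weakly coupled networks of any size, and we have determined all polynomial conserved quantities of the quantum and classical networks.

Some questions remain. Our energy $E_0$ is not explicit, and Theorem 2 excludes $E=0$. Thus, although the parameters of Ref. [4] are now proved to give a chaotic, nonintegrable system, its surfaces of section at $E\simeq0$ remain numerical results. Horseshoes do not establish chaos on a set of positive volume. Finally, Theorem 3 does not exclude nonpolynomial symmetries, such as the total parity, and it does not determine the level statistics.

## Appendix A: Proof of Theorem 1

Put $E=\omega^2/2$ and $\varepsilon=\omega^{-1/2}$. Constants $C$ and those implied by $O(\cdot)$ may depend on $p_i,\Delta_i,\xi$. They are uniform in large $\omega$, in real $\varphi$, and on the stated domains.

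### 1. Reduction to a driven oscillator

Write $a_2=\sqrt I\,\mathrm e^{-\mathrm i\varphi}$ and $b_2=\sqrt I\,\mathrm e^{\mathrm i\varphi}$. Then $\dot\varphi=\partial H/\partial I$, where

$$
H=\tfrac12I^2+\delta I+H_1(a,b)-\xi\sqrt I\,W,
$$

with $\delta=\Delta_2-p_2\cos2\varphi$ and $W=a\mathrm e^{\mathrm i\varphi}+b\mathrm e^{-\mathrm i\varphi}$. For $I=\omega U$, the condition $H=E$ reads

$$
\tfrac12U^2+U\delta/\omega+H_1/\omega^2-\xi\varepsilon^3W\sqrt U=\tfrac12 .
$$

Let $\rho=\varepsilon^2+\varepsilon^4|H_1|+\varepsilon^3|W|$. When $\rho$ is small, the implicit function theorem gives a solution $U=1+O(\rho)$ that is holomorphic in $(a,b)$. Consequently,

$$
m\equiv\omega/\dot\varphi=1+O(\rho),\qquad \zeta\equiv m\sqrt I-\sqrt\omega=O(\rho/\varepsilon).
$$

Introduce a real time $s$ by $\mathrm d\varphi/\mathrm ds=\omega$, and shift the amplitudes to $\tilde a=a+\xi\varepsilon\mathrm e^{-\mathrm i\varphi}$ and $\tilde b=b+\xi\varepsilon\mathrm e^{\mathrm i\varphi}$. The shift cancels the large drive:

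$$
\begin{aligned}
\mathrm i\,\mathrm d\tilde a/\mathrm ds&=m\,\partial_bH_1(a,b)-\xi\zeta\mathrm e^{-\mathrm i\varphi},\\
\mathrm i\,\mathrm d\tilde b/\mathrm ds&=-m\,\partial_aH_1(a,b)+\xi\zeta\mathrm e^{\mathrm i\varphi}.
\end{aligned}\tag{A1}
$$

These equations are invariant under conjugation, $(\tilde a,\tilde b)\to(\tilde b^*,\tilde a^*)$. They are also invariant under reversal, $(\tilde a,\tilde b,\varphi,s)\to(\tilde b,\tilde a,-\varphi,-s)$.

On a fixed complex ball, Eq. (A1) is a holomorphic $O(\varepsilon)$ perturbation of the single-KPO equations. The Lyapunov–Perron construction of invariant manifolds uses only bounds on the perturbation and its derivatives in $(\tilde a,\tilde b)$, so it is uniform in $\omega$. It gives a unique hyperbolic periodic orbit $\Gamma$ near the origin, which is real and invariant under reversal. Its complex local unstable manifold is holomorphic at each $\varphi$ and $O(\varepsilon)$-close to the unperturbed one.

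### 2. Equations near the separatrix

The ratio $a_0(u)/b_0(u)$ is a nonconstant Möbius function of $\mathrm e^{2\lambda u}$, so it is injective for $|\mathrm{Im}\,u|<\pi/(2\lambda)$. We can therefore define coordinates $(u,w)$, and then $(u,h)$, by

$$
(\tilde a,\tilde b)=\sqrt{1+w}\,\big(a_0(u),b_0(u)\big),\qquad
h=H_1(\tilde a,\tilde b)=\tfrac12I_0^2\,w(1+w),
$$

where $I_0=a_0(u)b_0(u)$ and $w$ is small. Conjugation acts as $(u,h)\to(u^*,h^*)$, and reversal as $(u,h)\to(-u,h)$.

Fix $\sigma_2$ between $\sigma_0$ and $\pi/(2\lambda)$. Fix $L$ so large that, for $|\mathrm{Re}\,u+L|<L/2$ and $|\mathrm{Im}\,u|<\sigma_2$, the local unstable manifold is a graph $h=h_{\rm loc}(u,\varphi)=O(\varepsilon)$.

Let $\tau(u)=\min_\pm|u\mp\mathrm i\sigma_0|$. For a small constant $c$, we work in the domain

$$
|\mathrm{Re}\,u|<2L,\quad|\mathrm{Im}\,u|<\sigma_2,\quad\tau>\frac1{2\omega},\quad\tau^2|h|<c. \tag{A2}
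$$

There $|I_0|$ is comparable to $1/\tau$, and $|w|$ is comparable to $\tau^2|h|$. Put $\chi=\tau+\varepsilon+\tau^2|h|$.

**Lemma 1.** *In the domain (A2), Eq. (A1) takes the form $\mathrm du/\mathrm ds=1+f$, $\mathrm dh/\mathrm ds=g$, where $f$ and $g$ are holomorphic in $(u,h)$ and*

$$
f=O(\varepsilon+\tau^2|h|),\qquad g=O(\varepsilon\tau^{-3}). \tag{A3}
$$

*For $\mathrm{Im}\,u\ge0$,*

$$
g=\frac{2\xi\varepsilon}{\sqrt p}\,\frac{\mathrm e^{\mathrm i\varphi}}{(u-\mathrm i\sigma_0)^3}+O(\varepsilon\chi\tau^{-3}). \tag{A4}
$$

*Proof.* By conjugation it suffices to take $\mathrm{Im}\,u\geq0$. There $\tilde a=O(\tau^{-1})$ and $\tilde b=O(1)$, so

$$
\begin{aligned}
\partial_aH_1&=ab^2+\Delta b-pa=O(\tau^{-1}),\\
\partial_bH_1&=a^2b+\Delta a-pb=O(\tau^{-2}).
\end{aligned}
$$

Also $W=O(\tau^{-1})$ and $H_1(a,b)=h+O(\varepsilon\tau^{-2})$. Since $\varepsilon^2<2\tau$, we obtain both $\rho=O(\varepsilon+\tau^2|h|)$ and $\rho=O(\varepsilon^2\chi/\tau)$. The first bound makes $\rho$ small, and the second gives $\zeta=O(\varepsilon\chi/\tau)$.

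Write the right-hand sides of Eq. (A1) as $m\,\partial_bH_1(\tilde a,\tilde b)+r_a$ and $-m\,\partial_aH_1(\tilde a,\tilde b)+r_b$. Expanding in the shift gives

$$
r_a=-\xi\varepsilon\mathrm e^{\mathrm i\varphi}\tilde a^2+O(\varepsilon\chi\tau^{-2}),\qquad
r_b=2\xi\varepsilon\mathrm e^{\mathrm i\varphi}\tilde a\tilde b+O(\varepsilon\chi\tau^{-1}).
$$

The terms proportional to the single-KPO vector field do not change $h$. Hence

$$
\mathrm ig=r_a\partial_aH_1(\tilde a,\tilde b)+r_b\partial_bH_1(\tilde a,\tilde b)
=\xi\varepsilon\mathrm e^{\mathrm i\varphi}\tilde a^3(\tilde b^2+p)+O(\varepsilon\chi\tau^{-3}).
$$

Inserting Eq. (5) proves Eq. (A4) and the bound on $g$.

Finally, $\mathrm i\,\partial_u\log(a_0/b_0)=I_0$. Differentiating $\log(\tilde a/\tilde b)$ along Eq. (A1) therefore gives

$$
\frac{\mathrm du}{\mathrm ds}=m(1+2w)+\frac{\tilde br_a-\tilde ar_b}{(1+w)I_0^2}.
$$

The last term is $O(\varepsilon)$, which proves the bound on $f$. ∎

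### 3. Invariant manifolds

Let $\sigma_1=\sigma_0-1/\omega$. Let $\mathcal U$ be the open $1/(4\omega)$-neighborhood of the segment from $-\mathrm i\sigma_1$ to $\mathrm i\sigma_1$.

For $u_*\in\mathcal U$ and real $\varphi_*$, we seek a solution on $-L\le s\le0$ that starts on the local unstable manifold and ends at $(u_*,\varphi_*)$. With $u(s)=u_*+s+v(s)$ and $\varphi(s)=\varphi_*+\omega s$, this means

$$
v(s)=\int_0^sf\,\mathrm ds',\qquad
h(s)=h_{\rm loc}\big(u(-L),\varphi(-L)\big)+\int_{-L}^sg\,\mathrm ds'. \tag{A5}
$$

Set $\tau_s=\tau(u_*+s)$. For some $|\sigma|\le\sigma_1$, it lies between $3/4$ and $5/4$ times $\sqrt{(\sigma_0-|\sigma|)^2+s^2}$. It follows that

$$
\tau_s\ge\frac{3}{4\omega},\qquad |s|\le C\tau_s,\qquad\int_{-L}^s\tau_{s'}^{-3}\,\mathrm ds'\le C\tau_s^{-2}.
$$

On continuous functions we use the norms $\|v\|=\sup|v(s)|/\tau_s$ and $\|h\|=\sup\tau_s^2|h(s)|$. For a small constant $c_1$, every path with $\|v\|,\|h\|<c_1$ stays in the domain (A2) and starts where $h_{\rm loc}$ is defined. On this ball, the right-hand sides of Eq. (A5) define a holomorphic map $(v,h)\mapsto(v',h')$. By Eq. (A3),

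$$
\|v'\|\le C(\varepsilon+\|h\|),\qquad\|h'\|\le C\varepsilon .
$$

The closed convex set $\|h\|\le C\varepsilon$, $\|v\|\le C(1+C)\varepsilon$ is thus mapped into itself, and it contains every fixed point in the ball.

On this set, Cauchy's estimates show that $\partial v'/\partial h=O(1)$ and that the other three partial derivatives are $O(\varepsilon)$. The map is therefore a contraction in the norm $\|v\|+\varepsilon^{-1/2}\|h\|$, with constant $O(\varepsilon^{1/2})$. Its unique fixed point satisfies $\|v\|,\|h\|=O(\varepsilon)$.

Define $h^{\rm u}(u_*,\varphi_*)=h(0)$. By the implicit function theorem, $h^{\rm u}$ is holomorphic in $u_*$ and smooth in $\varphi_*$. It is $2\pi$-periodic in $\varphi_*$, and its graph lies in the unstable manifold of $\Gamma$.

Uniqueness has two further consequences. First, $h^{\rm u}(u^*,\varphi)=h^{\rm u}(u,\varphi)^*$. Second, the graph is locally invariant, because a small time shift of a solution of Eq. (A5) solves the same problem with a shifted endpoint. By reversal, the stable manifold contains the locally invariant graph $h^{\rm s}(u,\varphi)=h^{\rm u}(-u,-\varphi)$. We set $D=h^{\rm u}-h^{\rm s}$.

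Now take $u_*=\mathrm i\sigma_1$. Along the solution, $u(s)-\mathrm i\sigma_0=(s-\mathrm i/\omega)[1+O(\varepsilon)]$ and $\chi=O(\tau_s+\varepsilon)$. The errors in Eq. (A4) contribute at most

$$
C\int_{-L}^0\varepsilon(\tau_s+\varepsilon)\tau_s^{-3}\,\mathrm ds=O(\varepsilon\omega+\varepsilon^2\omega^2)=O(\omega).
$$

Therefore

$$
h^{\rm u}(\mathrm i\sigma_1,\varphi)=\frac{2\xi\varepsilon}{\sqrt p}\,\mathrm e^{\mathrm i\varphi}\int_{-L}^0\frac{\mathrm e^{\mathrm i\omega s}\,\mathrm ds}{(s-\mathrm i/\omega)^3}+O(\omega).
$$

Since $h^{\rm s}(\mathrm i\sigma_1,\varphi)=h^{\rm u}(\mathrm i\sigma_1,-\varphi)^*$, the term $-h^{\rm s}$ supplies the same integral over $[0,L]$. The tails $|s|>L$ of the integral are $O(1)$. By residues, its value over the whole real line is $-\mathrm i\pi\omega^2/\mathrm e$. This proves Eq. (6).

### 4. Transversality

Consider $D(\mathrm i\sigma,\varphi)$ on the cylinder $|\sigma|\le\sigma_1$, $\varphi\in\mathbb R/2\pi\mathbb Z$, oriented by $(\sigma,\varphi)$. For large $\omega$, Eq. (6) shows that $D$ is nonzero on the circle $\sigma=\sigma_1$ and has winding number $+1$ there. By conjugation, its winding number on $\sigma=-\sigma_1$ is $-1$.

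We claim that each zero $(\hat\sigma,\hat\varphi)$ on the cylinder is isolated, and that its index equals the multiplicity of $\mathrm i\hat\sigma$ as a zero of $D(\cdot,\hat\varphi)$. This multiplicity is finite, because $D(\cdot,\hat\varphi)$ is holomorphic on $\mathcal U$ and nonzero at $\mathrm i\sigma_1$.

Both graphs satisfy the invariance equation

$$
(1+f)\,\partial_uh+\omega\,\partial_\varphi h=g .
$$

Subtracting the two equations shows that $\mathrm dD/\mathrm ds=\mathcal A D$ along trajectories on the unstable graph, with a continuous coefficient $\mathcal A$. Follow these trajectories from points $(\mathrm i\sigma,\varphi)$ near the zero to the section $\varphi=\hat\varphi$, and call the endpoint $u=\Phi(\sigma,\varphi)$. Then $D(\mathrm i\sigma,\varphi)$ equals $D(\Phi,\hat\varphi)$ times a continuous nonvanishing factor.

At the zero, $\partial_\sigma\Phi=\mathrm i$ and $\partial_\varphi\Phi=-(1+f)/\omega$. The Jacobian of $\Phi$ is thus $\mathrm{Re}(1+f)/\omega>0$. So $\Phi$ is an orientation-preserving local diffeomorphism, and the claim follows.

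The indices are therefore positive integers, and their sum is $1-(-1)=2$. On the other hand,

$$
D(0,\varphi)=h^{\rm u}(0,\varphi)-h^{\rm u}(0,-\varphi)
$$

vanishes at $\varphi=0$ and at $\varphi=\pi$. These two zeros must be simple, so $\partial_uD(0,0)\neq0$.

For real $u$, both graphs are real and describe physical states. Hence the real unstable and stable curves of the Poincaré map on $\varphi=0$ cross transversally. ∎

## Appendix B: Proof of Theorem 2

### 1. Periodic orbit of KPO 2

In this subsection, $p$ and $\Delta$ stand for $p_2$ and $\Delta_2$. Consider the uncoupled periodic orbit with $H_2=E$ and $a_2(0)=x>0$, where

$$
x^2=p-\Delta+\sqrt{(p-\Delta)^2+2E}.
$$

Let $\Omega$ be its frequency. Squaring $\mathrm i\dot a_2=(a_2^2-p)b_2+\Delta a_2$ and using $H_2=E$ gives

$$
\dot a_2^2=-p\,(a_2^2-z_+)(a_2^2-z_-),
$$

where $z_\pm$ are the roots of $pz^2+(2E-p^2+\Delta^2)z-2pE$. The discriminant is $[2E+(p-\Delta)^2][2E+(p+\Delta)^2]>0$. Thus $0<z_-<z_+$ for $E<0$, and $z_-<0<z_+$ for $E>0$.

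In both cases $x^2>z_-$; for $E<0$ this follows from $z_-<\sqrt{-2E}<p-\Delta$. Since $\dot a_2(0)=-\mathrm ix(x^2-p+\Delta)$ is imaginary and nonzero, we also have $x^2>z_+$. The solution is therefore

$$
a_2(t)=\begin{cases}\sqrt{z_+}\ \mathrm{dn}\big(\sqrt{pz_+}\,t+\mathrm iy_0\big),&E<0,\\[2pt]
\sqrt{z_+}\ \mathrm{cn}\big(\sqrt{p(z_+-z_-)}\,t+\mathrm iy_0\big),&E>0,\end{cases}
$$

with squared moduli $1-z_-/z_+$ and $z_+/(z_+-z_-)$, respectively. The initial condition fixes $y_0\in(0,\mathsf K')$, where $\mathsf K'$ is the complementary quarter period. This is possible because $\mathrm{dn}(\mathrm iy_0)$ and $\mathrm{cn}(\mathrm iy_0)$ increase from $1$ to $\infty$ on that interval.

The Fourier series of dn and cn have nonnegative coefficients and converge when the imaginary part of the argument is smaller than $\mathsf K'$ in modulus [20]. Hence

$$
a_2(t)=\sum_{k\in\mathbb Z}c_k\mathrm e^{-\mathrm ik\Omega t},\qquad c_k\ge0, \tag{B1}
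$$

with exponentially decaying coefficients and $c_k>0$ for some $k\ne0$.

### 2. Melnikov function

We use the following theorem of Palmer [21]. Let $\dot{\mathbf x}=X(\mathbf x)+\xi Y(t,\mathbf x,\xi)$ be smooth and periodic in $t$. Suppose that $X$ has an orbit $\mathbf x_0(t)$ homoclinic to a hyperbolic equilibrium, and that every bounded solution of its variational equation is a multiple of $\dot{\mathbf x}_0$. Let $\psi$ be a nonzero bounded solution of the adjoint equation. If

$$
M(t_0)=\int\psi(t)\cdot Y\big(t+t_0,\mathbf x_0(t),0\big)\,\mathrm dt
$$

has a simple zero, then the period map has a transverse homoclinic point for all small $\xi\neq0$.

Introduce action-angle variables for KPO 2. Eliminate the action by $H=E$, and use the angle divided by $\Omega$ as time. This gives a system of the above form for the other KPOs. The field $X$ is their uncoupled vector field multiplied by a function of $\sum_{i\ne2}H_i$ that equals $1$ at zero. The origin is hyperbolic. We take $\mathbf x_0$ to be Eq. (4) for KPO 1, with the remaining KPOs at the origin.

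Since $H_1$ is conserved by $X$, its differential is constant along any solution of the variational equation. For a bounded solution this constant is zero, because $\nabla H_1\to0$ along $\mathbf x_0$. Such a solution therefore obeys the uncoupled variational equation. Its component for KPO 1 is a multiple of $\dot{\mathbf x}_0$, and the other components vanish by hyperbolicity. Palmer's hypothesis thus holds, with $\psi=\nabla H_1$.

The change of time does not affect $H_1$ at first order, so Eq. (2) gives

$$
M(t_0)=\eta_{12}\int\big[\dot a_0(t)\,b_2(t+t_0)+\dot b_0(t)\,a_2(t+t_0)\big]\,\mathrm dt .
$$

Shifting the contour in Eq. (4), now with the parameters of KPO 1, we find

$$
B(\nu)\equiv\int a_0(t)\mathrm e^{\mathrm i\nu t}\,\mathrm dt=\frac{\pi}{\sqrt{p_1}}\,\frac{\mathrm e^{\nu\theta/\lambda}}{\cosh(\pi\nu/2\lambda)}>0 .
$$

Together with Eq. (B1), this yields

$$
M(t_0)=2\eta_{12}\sum_kk\Omega\,c_k\,B(k\Omega)\sin(k\Omega t_0).
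$$

Thus $M(0)=0$ and $M'(0)=2\eta_{12}\sum_kk^2\Omega^2c_kB(k\Omega)\neq0$. ∎

## Appendix C: Proof of Theorem 3

The listed quantities commute with one another and with the Hamiltonian, so only the converse needs proof. The notation here is independent of that in the other appendices.

### 1. Leading terms

We identify a normally ordered operator with the corresponding polynomial in $a_i,b_i$. The commutator then satisfies

$$
[F,F']=\{F,F'\}+(\text{terms of degree}\le\deg F+\deg F'-4),
$$

where $\{F,F'\}=\sum_i(\partial_{a_i}F\,\partial_{b_i}F'-\partial_{b_i}F\,\partial_{a_i}F')$. In the classical case, read $[\cdot,\cdot]$ as $\{\cdot,\cdot\}$.

Give $a_i$ the *charge* $e_i\in\mathbb Z^N$, the $i$th unit vector, and give $b_i$ the charge $-e_i$. Both brackets add charges. Write

$$
|q|=\sum_i|q_i|,\qquad\langle q,q'\rangle=\sum_iK_iq_iq_i',\qquad T=\tfrac12\langle I,I\rangle,
$$

where $I_i=a_ib_i$. If $X$ has charge $q$, then $\{X,I_j\}=q_jX$ and $\{X,T\}=\langle q,I\rangle X$.

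We have $H=H_0+\sum_\gamma V_\gamma$. Here $H_0$ has charge zero and leading part $T$. Each $V_\gamma$ is a nonzero quadratic monomial with charge $\gamma=\pm2e_i$ or $e_i-e_j$.

Let $F=\sum_qF_q\ne0$ be conserved, decomposed by charge. Then

$$
[H_0,F_q]+\sum_\gamma[V_\gamma,F_{q-\gamma}]=0. \tag{C1}
$$

Let $d$ be the maximum of $\deg F_q+|q|$ over the nonzero $F_q$, and choose a maximizer $q$ with the smallest $|q|$. Suppose that $q\ne0$. The first term in Eq. (C1) then has degree exactly $d-|q|+2$. The other terms have degree at most $\deg F_{q-\gamma}$, and $|q-\gamma|\ge|q|-2$. They can reach the same degree only if $q-\gamma$ is a maximizer of smaller norm, a contradiction.

Hence $d=\deg F_0=\deg F$, and $\deg F_q\le d-|q|$ for all $q$. Let $f_q$ be the homogeneous part of $F_q$ of degree $d-|q|$. The leading part of $F$ is $f=f_0$, a polynomial in $I$.

Taking the part of degree $d-|q|+2$ in Eq. (C1) gives, in both models,

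$$
\langle q,I\rangle f_q=\sum_{\gamma:\ |q-\gamma|=|q|-2}\{V_\gamma,f_{q-\gamma}\}. \tag{C2}
$$

For $q=e_i-e_j$ on an edge, the right-hand side is $V_q\,q\cdot\nabla f$, where $\nabla$ is the gradient in $I$. Thus

$$
\partial_{I_i}f=\partial_{I_j}f\quad\text{on the hyperplane }K_iI_i=K_jI_j. \tag{C3}
$$

### 2. An infinite sequence of resonances

After relabeling, a component falls into one of two cases unless it is a single site or an unpumped pair.

- **Pumped:** $p_1\ne0$ and site 2 is a neighbor of site 1. Set $\beta=e_1-e_2$ and $\gamma=2e_1$.
- **Unpumped:** sites 2 and 3 are distinct neighbors of site 1. Set $\beta=e_1-e_2$ and $\gamma=e_1-e_3$.

**Lemma 2.** *In both cases, $f$ is invariant under the rotations, with respect to $\langle\cdot,\cdot\rangle$, of the plane spanned by $\beta$ and $\gamma$.*

*Proof.* Put $v=V_\gamma$. For $q=k\gamma$ with $k\geq1$, only $V_\gamma$ contributes to Eq. (C2). For $q=\beta+k\gamma$, only $V_\beta$ and, if $k\ge1$, $V_\gamma$ contribute. The finite sums

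$$
P=\sum_{k\ge0}f_{k\gamma},\qquad Q=\sum_{k\ge0}f_{\beta+k\gamma}
$$

therefore satisfy $\{P,T+v\}=0$ and $\{Q,T+v\}=\{V_\beta,P\}$.

By their charges, $P=P(I,v)$ and $Q=V_\beta R(I,v)$ for polynomials $P$ and $R$, with $P(I,0)=f(I)$. Since $\{V_\beta,v\}=0$, the two equations become

$$
\mathcal DP=0,\qquad(\mathcal D+\langle\beta,I\rangle)R=\beta\cdot\nabla P, \tag{C4}
$$

where $\mathcal D=\langle\gamma,I\rangle v\,\partial_v-v\,\gamma\cdot\nabla$.

We change variables from $(I,v)$ to $(J,z)$ by

$$
I=J+y\gamma,\qquad y=\frac{2\nu}{G}\frac{z}{1-z},\qquad v=-\frac{2\nu^2}{G}\frac{z}{(1-z)^2}, \tag{C5}
$$

with $G=\langle\gamma,\gamma\rangle$ and $\nu=\langle\gamma,J\rangle\ne0$. This change is invertible near $z=0$. Direct differentiation gives $\nu z\partial_zI=-v\gamma$ and $\nu z\partial_zv=\langle\gamma,I\rangle v$, so $\mathcal D=\nu z\partial_z$. Both $P$ and $T+v$ are annihilated by $\mathcal D$. Evaluating them at $z=0$ gives

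$$
P(I,v)=f(J),\qquad T(I)+v=T(J). \tag{C6}
$$

Apply $\beta\cdot\nabla$ at fixed $v$ to the second identity, using $J=I-y\gamma$. This gives $\nu\,\beta\cdot\nabla y=-y\langle\beta,\gamma\rangle$. The first identity then yields

$$
\beta\cdot\nabla P=\Big(\beta+\frac{rz}{1-z}\gamma\Big)\cdot(\nabla f)(J),\qquad r=\frac{2\langle\beta,\gamma\rangle}{G}.
$$

Here $r=1$ in the pumped case and $r=2K_1/(K_1+K_3)$ in the unpumped case. In both cases $r>0$.

Expand $(1-z)^{-r}R=\sum_kR_k(J)z^k$, and note that $\langle\beta,I\rangle=\langle\beta,J\rangle+r\nu z/(1-z)$. Multiplying the second equation in (C4) by $(1-z)^{-r}$ and comparing powers of $z$, we obtain

$$
\langle\beta+k\gamma,J\rangle\,R_k(J)=\frac{r(r+1)\cdots(r+k-1)}{k!}\,(\beta+k\gamma)\cdot(\nabla f)(J). \tag{C7}
$$

The numerical coefficient never vanishes. Therefore $(\beta+k\gamma)\cdot\nabla f=0$ on the hyperplane $\langle\beta+k\gamma,I\rangle=0$. The restriction $\nu\neq0$ is removed by continuity.

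It follows that the polynomial

$$
\big(\langle\gamma,I\rangle\beta-\langle\beta,I\rangle\gamma\big)\cdot\nabla f
$$

vanishes on infinitely many distinct hyperplanes, and so it is zero. The vector field in parentheses generates the stated rotations. ∎

### 3. Extension to the whole network

For a set $S$ of sites, let $T_S=\frac12\sum_{i\in S}K_iI_i^2$ and $n_S=\sum_{i\in S}I_i$. A polynomial invariant under plane rotations depends on the coordinates of that plane only through the squared radius. Lemma 2 therefore gives the following.

- In the pumped case, with $S=\{1,2\}$, $f$ is a polynomial in $T_S$ and the $I_l$ with $l\notin S$.
- In the unpumped case, with $S=\{1,2,3\}$, $f$ is a polynomial in $T_S$, $n_S$, and the $I_l$ with $l\notin S$.

We enlarge $S$ one site at a time. Write $f=g(T_S,n_S,I_j,\dots)$, where $j\notin S$ is adjacent to some $i\in S$, and omit $n_S$ in the pumped case. Equation (C3) gives

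$$
\partial_{I_j}g=K_jI_j\,\partial_{T_S}g+\partial_{n_S}g \tag{C8}
$$

on the hyperplane $K_iI_i=K_jI_j$.

On this hyperplane, at least one variable in $S$ remains free in the pumped case, and at least two in the unpumped case. The arguments of $g$ thus range over a set with nonempty interior, so Eq. (C8) is a polynomial identity. Its solutions depend on $T_S,n_S,I_j$ only through $T_S+K_jI_j^2/2$ and $n_S+I_j$. We may therefore add $j$ to $S$, and we continue until $S$ is the whole component.

The small components remain. For a single unpumped site there is nothing to prove. For a single pumped site take $\gamma=2e_1$, and for an unpumped pair take $\gamma=e_1-e_2$. In these two cases, the identity $P(I,v)=f(J)$ follows as before and holds between rational functions of $(J,z)$. The substitution

$$
(J,z)\to(J-2\nu\gamma/G,\ 1/z)
$$

leaves $I$ and $v$ in Eq. (C5) unchanged. Hence $f$ is invariant under the reflection along $\gamma$. Its dependence on the component $C$ is then through $T_C$ for the pumped site, and through $T_C$ and $n_C$ for the pair.

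Applying these arguments to every component, we conclude that $f$ is a polynomial in the $T_C$ and the unpumped $n_C$. Since $f$ is homogeneous, we may choose this polynomial to be homogeneous of weight $d$, with weights 4 for $T_C$ and 2 for $n_C$.

Replace $T_C$ and $n_C$ in it by $\hat H_C$ and $\hat n_C$, or by their classical versions. The result is a conserved quantity of degree $d$ with leading part $f$. Subtracting it from $F$ lowers the degree, and induction on $d$ completes the proof. ∎

## References

[1] H. Goto, Sci. Rep. **6**, 21686 (2016).

[2] S. Puri, S. Boutin, and A. Blais, npj Quantum Inf. **3**, 18 (2017).

[3] A. Grimm *et al.*, Nature **584**, 205 (2020).

[4] H. Goto and T. Kanao, Chaos in coupled Kerr-nonlinear parametric oscillators, arXiv:2110.04019.

[5] J. Chávez-Carlos *et al.*, Driving superconducting qubits into chaos, arXiv:2310.17698.

[6] I. García-Mata *et al.*, Impact of chaos on the excited-state quantum phase transition of the Kerr parametric oscillator, arXiv:2408.00934.

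[7] L. O. Trinchão *et al.*, From order to chaos in a chip-scale Kerr parametric oscillator, arXiv:2605.18690.

[8] D. Hennig *et al.*, Phys. Rev. E **51**, 2870 (1995).

[9] V. M. Rothos and T. Bountis, preprint mp_arc 96-396 (1996).

[10] M. Sanatani and N. Shiraishi, Violating the all-or-nothing picture of local charges in non-Hermitian bosonic chains, arXiv:2603.10972.

[11] N. Shiraishi, Europhys. Lett. **128**, 17002 (2019).

[12] V. G. Gelfreich, Physica D **101**, 227 (1997).

[13] A. Delshams and T. M. Seara, Math. Phys. Electron. J. **3**, paper 4 (1997).

[14] I. Baldomá, E. Fontich, M. Guardia, and T. M. Seara, Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results, arXiv:1201.5152.

[15] V. V. Kozlov and D. V. Treshchev, Math. USSR-Sb. **63**, 121 (1989).

[16] V. V. Kozlov and D. V. Treshchev, Theor. Math. Phys. **140**, 1283 (2004).

[17] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sec. 5.3.

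[18] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973), Chap. III.

[19] P. J. Holmes and J. E. Marsden, Commun. Math. Phys. **82**, 523 (1982).

[20] *NIST Digital Library of Mathematical Functions*, Sec. 22.11.

[21] K. J. Palmer, J. Differential Equations **55**, 225 (1984).
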